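\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Strong attractors for quintic and super-quintic wave equations with nonlinear damping in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation in a smooth bounded domain of $\R^3$ with a monotone damping of growth $m\ge1$ and a defocusing non-linearity of growth $p$. If $p\le5$, or if $m>2p/(p+1)$, we prove that strong solutions are global and possess a strong global attractor, whose fractal dimension in the energy metric is finite. For $p\le5$ and $m\le5/3$ we also obtain well-posedness and the attractor in the energy space. The main tool is a new Strichartz estimate which, without loss of derivatives, admits a force that is controlled only by the dissipation integral.
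\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+h(u_t)-\Delta u+f(u)=g,\quad (x,t)\in\Omega\times\R^+,\\
u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is smooth and bounded and $g\in L^2(\Omega)$. The functions $h\in C^1(\R)$ and $f\in C^2(\R)$ vanish at $0$. For some $m\ge1$, $p>3$ and $\gamma,\sigma>0$ they satisfy
\begin{align}
&\gamma(1+|s|^{m-1})\le h'(s)\le C(1+|s|^{m-1}),\label{h}\\
&|f''(s)|\le C(1+|s|^{p-2}),\qquad f'(s)\ge-K+\sigma|s|^{p-1}.\label{f}
\end{align}
When $p=5$ we add the usual condition
\begin{equation}\label{f4}
f(s)s-4F(s)\ge-C,\qquad F(s)=\int_0^sf(\tau)\,d\tau.
\end{equation}
A model is $h(s)=s+|s|^{m-1}s$, $f(s)=|s|^{p-1}s-Ks$.

For linear damping the theory reaches $p=5$. It rests on the Strichartz estimates in domains of Burq, Lebeau and Planchon \cite{BLP} and of Blair, Smith and Sogge \cite{BSS}. With these estimates, Kalantarov, Savostianov and Zelik \cite{KSZ} constructed the attractor in the energy space, and Yan, Tang and Zhong \cite{YTZ} constructed the strong attractor.

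The study of nonlinear damping goes back to Lions and Strauss \cite{LS}; for attractors when $p\le3$ see \cite{CL,SYZ}. Here the energy only gives $h(u_t)\in L^{(m+1)/m}_{t,x}$, whereas the Strichartz estimate asks for a force in $L^1_tL^2_x$. Such damping has therefore been regarded as incompatible with Strichartz estimates, see the discussion in \cite{SCN}. Energy methods go up to $p=6m/(m+1)$ \cite{Fei,BL}, and Lasiecka and Narciso \cite{LN} recently obtained the attractor for $m=p=5$. In $\R^3$, Todorova and Yordanov \cite{TY} proved global $H^2$ well-posedness for $m\ge2$ and any $p$, and well-posedness in the energy space for $(m,p)=(5/3,5)$. Liu, Meng, Han and Zhang \cite{LMHZ} treated bounded domains by space-time multiplier estimates, a method which is confined to $p\le\min\{5,3m\}$. To our knowledge, uniqueness and global regularity were open for $1<m<5/3$, $3m<p\le5$, and also for $m<2$, $p>5$. In particular, the quintic theory did not survive a slightly superlinear damping.

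We treat the two cases
\[
\text{(I)}\quad p\le5\ \text{ and }\ m\le\tfrac53;\qquad\qquad\text{(II)}\quad m>\frac{2p}{p+1}.
\]
Together they contain every $m\ge1$ when $p\le5$, and every $p$ when $m\ge2$. In both cases strong solutions are global (Theorem \ref{well}) and have a strong global attractor (Theorem \ref{main}). Its dimension is finite in the energy metric; we do not prove this in the strong metric, as \cite{YTZ} does for linear damping. In case (I) the problem is also well posed in the energy space and has the same attractor there. The range is the one suggested by scaling. If $p>5$ and $m<2p/(p+1)$, the damping disappears at small scales under $u\mapsto\lambda^{2/(p-1)}u(\lambda t,\lambda x)$, and one faces the undamped supercritical equation. We do not treat that region or the borderline $m=2p/(p+1)$, $p>5$.

The main new ingredient is Theorem \ref{stri}: if $u_{tt}-\Delta u=G+H$ and $2\le q\le8/3$, then
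\[
\|u\|_{L^4L^{12}}\le C\big(\|\nabla u_0\|_{L^2}+\|u_1\|_{L^2}+\|G\|_{L^1L^2}+\|H\|_{L^{q'}_{t,x}}+\|u_t\|_{L^q_{t,x}}\big).
\]
For $q=m+1$ and $H=-h(u_t)$, the last two terms are bounded by the dissipation integral. The proof uses no parametrix. We show that $|u|^2$, localized in frequency, solves a wave equation with a controlled source, and then exploit the positivity of $|u|^2$. The first step is inspired by the bilinear virial identities of Planchon and Vega \cite{PV} for the Schr\"odinger equation, and is related to the div-curl proof of null form estimates in \cite{WZ}.

We also borrow several ideas in the nonlinear part. The quintic argument combines the interval selection of \cite{Bou,Nak,Tao} with the scaling multiplier of \cite{SS,BLP}. In case (II) we add an interpolation in time to the second order functional of \cite{TY}. The splitting of a solution into a small and a bounded part follows \cite{KSZ,YTZ}, and strong compactness comes from Ball's energy method \cite{Ball}.

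Section 2 collects notation and abstract tools, and Section 3 proves the Strichartz estimate. Well-posedness is established in Section 4 and quasi-stability in Section 5. The attractor is constructed in Section 6.

\section{Preliminaries}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $L^r_{t,x}$ for space-time Lebesgue spaces. Further, $\Box=\partial_t^2-\Delta$, $A=-\Delta$ with Dirichlet conditions, $\nu$ is the outer normal, and $\xi_u=(u,u_t)$. Functions are extended by zero outside their spatial domain. The phase spaces are
\[
\e=H^1_0\times L^2,\qquad\e_1=(H^2\cap H^1_0)\times(H^1_0\cap L^{2m}),
\]
with $\|\xi_u\|_\e^2=\|\nabla u\|^2+\|u_t\|^2$. The condition $u_t\in L^{2m}$ is automatic for $m\le3$.

Let $2\le q\le6$. If $\xi_z\in L^\infty\e$, $z_t\in L^q_{t,x}$ and $\Box z\in L^1L^2+L^{q'}_{t,x}$, then $\xi_z$ is continuous in $\e$ and
\begin{equation}\label{linen}
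\tfrac12\tfrac d{dt}\|\xi_z\|_\e^2=(\Box z,z_t).
\end{equation}
To see this, apply $e^{-\ep A}$ and let $\ep\to0$.

\subsection{Spectral projections}
On any bounded open set, and for $\varphi\in C_c^\infty(0,\infty)$, we have the kernel bound
\begin{equation}\label{ker}
|\varphi(\sqrt A/\lambda)(x,y)|\le C_\varphi\lambda^3(1+\lambda|x-y|)^{-4}.
\end{equation}
Indeed, scale to $\lambda=1$ and write $\varphi(\sqrt A)=(1+A)^{-1}\psi(\sqrt A)(1+A)^{-1}$. The kernel of $(1+A)^{-1}$ lies between $0$ and $e^{-|x-y|}/(4\pi|x-y|)$. By the finite propagation speed of $\cos(t\sqrt A)$, the $L^2$ norm of $\psi(\sqrt A)$ between two unit cubes decreases rapidly with their distance. These two facts give \eqref{ker}.

Fix a dyadic partition of unity with $\operatorname{supp}\varphi\subset[\frac12,2]$, and put $u_\lambda=\varphi(\sqrt A/\lambda)u$. On $\Omega$ only $\lambda\gtrsim1$ occur. If $w$ has $\sqrt A$-spectrum in $[\lambda/2,2\lambda]$, then \eqref{ker} and $W^{2,q}$ regularity give
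\begin{equation}\label{bern}
\|w\|_r\lesssim\lambda^{3/q-3/r}\|w\|_q,\qquad\|\nabla w\|_q\lesssim\lambda\|w\|_q\qquad(1<q<\infty,\ q\le r).
\end{equation}
Interpolating $L^2\to\ell^2L^2$ with $L^1\to\ell^\infty L^1$ and $L^\infty\to\ell^\infty L^\infty$, we also get
\begin{equation}\label{l4}
\sum_\lambda\|u_\lambda\|_{L^q_{t,x}}^4\lesssim\|u\|_{L^q_{t,x}}^4\qquad(4/3\le q\le4).
\end{equation}

\subsection{Some abstract results}
\begin{lemma}[div-curl lemma, cf.\ \cite{WZ}]\label{divcurl}
Let $J=(J_0,J_1)$ and $\tilde J=(\tilde J_0,\tilde J_1)$ be bounded functions of $(t,s)\in\R^2$, compactly supported in $s$ and rapidly decreasing in $t$. Suppose that $\mathfrak n=\partial_tJ_0-\partial_sJ_1$ and $\tilde{\mathfrak n}=\partial_t\tilde J_0-\partial_s\tilde J_1$ are finite measures. Then
\[
\Big|\iint(J_0\tilde J_1-J_1\tilde J_0)\Big|\le\|\tilde J_0\|_{L^\infty_tL^1_s}|\mathfrak n|(\R^2)+\|J_0\|_{L^\infty_tL^1_s}|\tilde{\mathfrak n}|(\R^2).
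\]
\end{lemma}
\begin{proof}
Mollify, and integrate $\partial_t\big(J_0\int_{-\infty}^s\tilde J_0\big)$ over $\R^2$.
\end{proof}

\begin{lemma}[\cite{Hale,Rau}]\label{grad}
Let $S(t)$ be a continuous semigroup on a Banach space, with a strict Lyapunov function and a bounded set of equilibria. Assume that bounded sets have bounded orbits, and that $S(t_n)\xi_n$ is precompact whenever $\xi_n$ is bounded and $t_n\to\infty$. Then $S(t)$ has a global attractor, that is, a compact invariant set attracting all bounded sets.
\end{lemma}

\begin{lemma}[quasi-stability, \cite{CL}]\label{qs}
Let $B\subset\e$ be bounded, let $\mathcal K$ be a Lipschitz map from $B$ to a Banach space $Z$, and let $n_Z$ be a compact seminorm on $Z$. Suppose that $V:B\to B$ satisfies
\[
\|V\xi_1-V\xi_2\|_\e\le\tfrac12\|\xi_1-\xi_2\|_\e+n_Z(\mathcal K\xi_1-\mathcal K\xi_2).
\]
Then, for some $N_0$ and all $k$, the set $V^kB$ is covered by $N_0^k$ sets of diameter at most $(3/4)^k\operatorname{diam}B$. In particular, $B$ has finite fractal dimension if $VB=B$.
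\end{lemma}
\begin{proof}
A subset of $B$ of diameter $r$ splits into $N_0$ parts on which $n_Z(\mathcal K\xi_1-\mathcal K\xi_2)\le r/4$, with $N_0$ independent of $r$. Apply $V$ and iterate.
\end{proof}

\section{Strichartz estimates}
We begin with a single frequency. Let $D\subset\R^3$ be smooth and bounded, and let $0<\delta<1/4$. We call $w$ \emph{normalized} if it is a finite sum $\sum c_j(t)e_j(x)$ of Dirichlet eigenfunctions of $D$, with $\hat c_j$ smooth and supported in $[1-\delta,1+\delta]$, and if
\begin{equation}\label{norm}
\sup_t\|w(t)\|_{H^1}^2+\iint_{\R\times\partial D}|\partial_\nu w|^2
+\sup_{\theta\in\R}\iint_{\R\times D}(|\Box w|+|\nabla\Box w|)(t+\theta,x)\,(|w|+|\nabla w|)(t,x)\le1.
\end{equation}
Here $\Box w$ is computed inside $D$ and extended by zero. Since $w_t$ is the time convolution of $w$ with a fixed Schwartz function, $\sup_t\|w_t\|_{H^1}\le C$.

\begin{lemma}\label{density}
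There are absolute constants $\delta$ and $C$ such that every normalized $w$ satisfies
\[
\Box|w|^2=\Delta U+\partial_tV\quad\text{in }\R^{1+3},\qquad\|U\|_{L^2(\R^4)}+\|V\|_{L^1(\R^4)}\le C.
\]
\end{lemma}
\begin{proof}
Fix a unit vector $\omega$. Let $s=x\cdot\omega$, $\partial_s=\omega\cdot\nabla$, and
\[
\la a,b\ra(t,s)=\int_{x\cdot\omega=s}a\bar b,\qquad Q(a,b)=\la a_t,b_s\ra-\la a_s,b_t\ra.
\]
Below, $a,b,w_1,\dots,w_4$ are arbitrary time translates of $w$. We first show that the finite number $\mathcal N=\sup_{a,b}\|Q(a,b)\|_{L^2(\R^2)}$ is bounded by an absolute constant.

\textbf{Step 1.} \emph{Balance laws.} Put $\rho=\la a,b\ra$. Then
\begin{align}
&\partial_t\big(\la a_t,b\ra-\la a,b_t\ra\big)-\partial_s\big(\la a_s,b\ra-\la a,b_s\ra\big)=\la\Box a,b\ra-\la a,\Box b\ra,\label{c1}\\
&\partial_t\big(\la a_t,b_s\ra+\la a_s,b_t\ra-\tfrac12\rho_{ts}\big)-\partial_s\big(2\la a_s,b_s\ra-\tfrac12\rho_{ss}\big)\notag\\
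&\hspace{2cm}=\la\Box a,b_s\ra+\la a_s,\Box b\ra-\tfrac12\partial_s\big(\la\Box a,b\ra+\la a,\Box b\ra\big)+\mathfrak b,\label{c2}
\end{align}
where $\mathfrak b$ is the image of the measure $(\omega\cdot\nu)\partial_\nu a\,\partial_\nu\bar b\,dS\,dt$ under $(t,x)\mapsto(t,s)$. To get \eqref{c2}, integrate over the planes the identities
\begin{align*}
\Box a\,\bar b_s+a_s\Box\bar b&=\partial_t(a_t\bar b_s+a_s\bar b_t)-\dv(\bar b_s\nabla a+a_s\nabla\bar b)-\partial_s(a_t\bar b_t-\nabla a\cdot\nabla\bar b),\\
2(a_t\bar b_t-\nabla a\cdot\nabla\bar b)&=\Box(a\bar b)-\Box a\,\bar b-a\,\Box\bar b.
\end{align*}
Only the first produces a boundary term, since $a\bar b$ vanishes to second order on $\partial D$.

Let $\zeta_j=(\tau_j,\eta_j)$ be the frequency of $w_j$ in $(t,s)$. For $(a,b)=(w_1,w_2)$, the currents in \eqref{c1}, in its $s$-derivative, and in \eqref{c2} have, up to constant factors, the symbols
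\[
\zeta_1+\zeta_2,\qquad(\eta_1-\eta_2)(\zeta_1+\zeta_2),\qquad(\eta_1+\eta_2)(\zeta_1+\zeta_2).
\]
By \eqref{norm}, each of them satisfies the hypotheses of Lemma \ref{divcurl} with $\|J_0\|_{L^\infty L^1}+|\mathfrak n|(\R^2)\le C$.

\textbf{Step 2.} \emph{A quartic identity.} For a symbol $P$ of degree at most two in $\eta$, set
\[
\Lambda[P]=c_*\int_{\zeta_1+\zeta_3=\zeta_2+\zeta_4}P\,\la\hat w_1(\zeta_1),\hat w_2(\zeta_2)\ra\la\hat w_3(\zeta_3),\hat w_4(\zeta_4)\ra.
\]
The Fourier transform is taken in $(t,s)$, and $c_*$ is chosen so that $\Lambda[1]=\iint\la w_1,w_2\ra\la w_3,w_4\ra$. The integral converges absolutely. Indeed, $\hat w\in L^1\cap L^2$ and $\eta\hat w\in L^2$, with values in $L^2(\omega^\perp)$, and the constraint turns each $\eta_j^2$ into mixed products.

Let $\|P\|_*$ be the supremum of $|\Lambda[P]|$ over all translates. A factor $e^{i\theta\cdot\tau}$ in the symbol only changes the translates. Therefore $\|\psi(\tau)P\|_*\le C\|\hat\psi\|_{L^1(\R^4)}\|P\|_*$.

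Write $(\tau,\eta)\wedge(\tau',\eta')=\tau\eta'-\eta\tau'$, $[jk]=\zeta_j\wedge\zeta_k$ and $\mathcal D=(\zeta_1+\zeta_2)\wedge(\zeta_3+\zeta_4)$. Step 1 and Lemma \ref{divcurl} give
\begin{equation}\label{D}
\|\eta_j\mathcal D\|_*\le C,\qquad j=1,\dots,4.
\end{equation}
Parametrize the constraint by
\[
\zeta_1=c+\alpha+\beta,\quad\zeta_2=c+\alpha-\beta,\quad\zeta_3=c-\alpha-\beta,\quad\zeta_4=c-\alpha+\beta,
\]
and denote the time components by $c_0,\alpha_0,\beta_0$. Then $\mathcal D=-8\,c\wedge\alpha$ and
\begin{gather*}
[14][23]=4(c\wedge\alpha)^2-4(\alpha\wedge\beta)^2,\qquad[12][43]=4(c\wedge\beta)^2-4(\alpha\wedge\beta)^2,\\
\alpha_0\,c\wedge\beta-c_0\,\alpha\wedge\beta=\beta_0\,c\wedge\alpha.
\end{gather*}
Consequently
\[
(c_0^2-\alpha_0^2)[14][23]+\alpha_0^2[12][43]=4(c\wedge\alpha)\big((c_0^2-\alpha_0^2)\,c\wedge\alpha+\beta_0(c_0\,\alpha\wedge\beta+\alpha_0\,c\wedge\beta)\big).
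\]
After division by $c_0^2-\alpha_0^2$ this reads
\[
[14][23]+\kappa(\tau)[12][43]=\sum_{j=1}^4\psi_j(\tau)\eta_j\mathcal D,\qquad
\kappa=\frac{(\tau_1-\tau_4)(\tau_2-\tau_3)}{(\tau_1+\tau_2)(\tau_3+\tau_4)},
\]
where the $\psi_j$ are fixed smooth functions on $(0,\infty)^4$. Only $\tau\in[1-\delta,1+\delta]^4$ matters. If we cut $\kappa$ off at scale $\delta$, its Fourier transform has $L^1$ norm $O(\delta^2)$. Also $\|[12][43]\|_*\le\mathcal N^2$. So \eqref{D} gives $\|[14][23]\|_*\le C+C\delta^2\mathcal N^2$.

Take $w_1=w_2=a$ and $w_3=w_4=b$. Then $\Lambda\big[[14][23]\big]=\iint\|T_{t,s}\|_{HS}^2\,dt\,ds$, where $T_{t,s}$ is the operator on $L^2(\{x\cdot\omega=s\})$ with kernel
\[
a_t(t,x)\bar b_s(t,y)-a_s(t,x)\bar b_t(t,y).
\]
This operator has rank at most two and trace $Q(a,b)$, so $|Q(a,b)|^2\le2\|T_{t,s}\|_{HS}^2$. Thus $\mathcal N^2\le C+C\delta^2\mathcal N^2$. We fix $\delta$ small and obtain $\mathcal N\le C$, uniformly in $\omega$.

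\textbf{Step 3.} \emph{The equation for $|w|^2$.} A direct computation gives, in $\R^{1+3}$,
\[
\Box(a_t\bar b-a\bar b_t)=2\dv(\bar b_t\nabla a-a_t\nabla\bar b)+\partial_t(\Box a\,\bar b-a\,\Box\bar b).
\]
Choose $k\in\mathcal S(\R^2)$ with $\int k(\theta)e^{i(\theta_1\tau_1-\theta_2\tau_2)}d\theta=1/(i(\tau_1+\tau_2))$ on $[\frac12,\frac32]^2$. Put $a=w(\cdot+\theta_1)$ and $b=w(\cdot+\theta_2)$, and integrate against $k$. We get $\Box|w|^2=\dv W+\partial_tV$, and $\|V\|_{L^1}\le C$ by \eqref{norm}.

The integral of $\omega\cdot W$ over the plane $x\cdot\omega=s$ is $-2\int k\,Q(a,b)\,d\theta$. By Step 2 it is bounded in $L^2_{t,s}$. Its Fourier transform in $s$ is $\omega\cdot\hat W(t,\eta\omega)$, where $\hat W$ is the spatial Fourier transform. In polar coordinates, $U=\Delta^{-1}\dv W$ therefore satisfies
\[
\|U\|_{L^2}^2=C\int_{S^2}\int_\R\int_0^\infty|\omega\cdot\hat W(t,\eta\omega)|^2\,d\eta\,dt\,d\omega\le C.\qedhere
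\]
\end{proof}

The next lemma is where positivity is used.

\begin{lemma}\label{positive}
Let $\mu\ge0$ be continuous on $\R^{1+3}$, compactly supported in $x$ and rapidly decreasing in $t$. If $\Box\mu=\Delta U+\partial_tV$ with $\|U\|_{L^2}+\|V\|_{L^1}\le1$, then
\[
\Big\|\int_{B(x,1)}\mu(t,y)\,dy\Big\|_{L^2_tL^\rho_x}\le C_\rho,\qquad4<\rho<\infty.
\]
\end{lemma}
\begin{proof}
Since $\rho>4$, we can choose $\beta\in(1,\frac32)$ with $\beta(1-\frac1\rho)<\frac32-\frac3\rho$. Fix $b\in(2-\beta,1)$, and let $\Xi=1+\frac{1-b}2t^2+|x|^2$. Differentiation gives
\[
\Box\,\Xi^{-b/2}\ge\tfrac12b(1-b)\,\Xi^{-b/2-1}>0.
\]
Take $0\le\chi\in C_c^\infty(\R^4)$ equal to $1$ on the unit ball, and put $\Phi=C\Xi^{-b/2}+\frac12|t|\chi$ with $C$ large. With $z=(t,x)$,
\[
\Box\Phi\ge\delta_{t=0}1_{|x|\le1},\qquad|\Delta\Phi|\lesssim(1+|z|)^{-2-b},\qquad|\Phi_t|\lesssim(1+|z|)^{-1-b}.
\]
For dyadic $R\ge1$ define
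\[
\mu_R(z)=R^{-3}\int_{B(x,R)}\mu(t,y)\,dy,\qquad n_R(z)=R^{-4}\int_{|z'-z|<R}(|U|+R|V|)\,dz'.
\]
We test the equation with $\Phi((\cdot-z)/R)$. This is justified by mollifying and cutting off at a radius $L\to\infty$, the cutoff error being $O(L^{-b})$. Since $\mu\ge0$, we obtain
\begin{equation}\label{mv}
\mu_R(z)\lesssim\sum_{L\ge R}(L/R)^{2-b}n_L(z)\lesssim R^{-\beta}\sup_{L\ge1}L^\beta n_L(z),
\end{equation}
where $L$ is dyadic. As $n_L\lesssim L^{-2}$, the supremum is attained. Let $R(z)$ be the smallest maximizer. Where $R(z)=R$, \eqref{mv} gives
\[
\mu_1(z)\lesssim R^\beta n_R(z),\qquad\mu_{4R}(z)\lesssim n_R(z).
\]

Fix $t$ and $R$, and tile $\R^3$ by cubes $\mathcal C$ of side $R$. Suppose that $\mathcal C'=\{x\in\mathcal C:R(t,x)=R\}$ is not empty. Put $n_*=\sup_{\mathcal C}n_R$, so that $n_*\lesssim\inf_{\mathcal C}n_{4R}$. The bound for $\mu_{4R}$ at one point of $\mathcal C'$ gives $\int_{\mathcal C}\mu_1\lesssim R^3n_*$. Hence
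\[
\int_{\mathcal C'}\mu_1^\rho\lesssim(R^\beta n_*)^{\rho-1}R^3n_*\lesssim R^{\beta(\rho-1)}\int_{\mathcal C}n_{4R}^\rho.
\]
Young's inequality gives $\|n_R\|_{L^2L^\rho}\lesssim R^{-3/2+3/\rho}$. Summing over the cubes and over $R$, we find
\[
\|\mu_1\|_{L^2L^\rho}\lesssim\sum_RR^{\beta(1-1/\rho)-3/2+3/\rho}<\infty.\qedhere
\]
\end{proof}

\begin{thm}\label{stri}
Let $2\le q\le8/3$ and $I=[t_0,t_1]$ with $|I|\le1$. Suppose that $\xi_u\in C(I;\e)$, that $\Box u=G+H$ in $I\times\Omega$, and that
\[
N:=\|\xi_u(t_0)\|_\e+\|G\|_{L^1(I;L^2)}+\|H\|_{L^{q'}(I\times\Omega)}+\|u_t\|_{L^q(I\times\Omega)}<\infty.
\]
Then $\|u\|_{L^4(I;L^{12})}\le CN$, where $C$ depends only on $\Omega$ and $q$.
\end{thm}
\begin{proof}
Let $c_\lambda$ be the quantity $N$ for $(u_\lambda,G_\lambda,H_\lambda)$. By \eqref{l4} and Minkowski's inequality, $\sum c_\lambda^4\lesssim N^4$. By \eqref{linen}, $\|\xi_{u_\lambda}\|_{L^\infty\e}\lesssim c_\lambda$. We claim that
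\begin{equation}\label{dyadic}
\|u_\lambda\|_{L^4(I;L^r)}\lesssim\lambda^{1/4-3/r}c_\lambda,\qquad8<r<\infty.
\end{equation}

On time intervals of length $O(1/\lambda)$ this follows from \eqref{bern}. So it suffices to treat $y=\chi(t)u_\lambda$, where $\chi$ is supported inside $I$, equals $1$ at distance more than $1/\lambda$ from $\partial I$, and satisfies $|\chi^{(j)}|\lesssim\lambda^j$. We have $\Box y=\tilde G+\chi H_\lambda$ on $\R\times\Omega$, and
\[
\|\xi_y\|_{L^2\e\cap L^\infty\e}+\|\tilde G\|_{L^1L^2}+\|y_t\|_{L^q_{t,x}}\lesssim c_\lambda.
\]
For the last term we used $\|\chi'u_\lambda\|_{L^q_{t,x}}\lesssim\lambda^{3/2-4/q}c_\lambda$ and $q\le8/3$.

Take a finite smooth partition $1=\sum_{j\ge0}\vartheta_j(\tau)$ with the following properties. The function $\vartheta_0$ vanishes for $\frac14\le|\tau|\le4$. For $j\ge1$, $\vartheta_j$ is supported in $|\tau/\tau_j-1|\le\delta$, where $\frac14\le|\tau_j|\le4$. Put $y_j=\vartheta_j(-i\partial_t/\lambda)y$.

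On the spectral range of $y$, the multiplier $\vartheta_0(\tau/\lambda)(A-\tau^2)^{-1}$ has a convolution kernel with $\mathcal L(L^2)$ norm $O(\lambda^{-1}(1+\lambda|t|)^{-2})$. Young's inequality and \eqref{bern} give
\[
\|y_0\|_{L^4L^2}\lesssim\lambda^{-5/4}\|\tilde G\|_{L^1L^2}+\lambda^{-5/4-1/q}\|\chi H_\lambda\|_{L^{q'}L^2}\lesssim\lambda^{-5/4}(1+\lambda^{3/2-4/q})c_\lambda.
\]
By \eqref{bern} again, $y_0$ satisfies \eqref{dyadic}.

Let $j\ge1$. The time frequency of $y_j$ is comparable to $\lambda$, so $\lambda\|y_j\|_{L^q_{t,x}}\lesssim\|y_t\|_{L^q_{t,x}}$. Thus $\lambda y_j$ and $\nabla y_j$ are $O(c_\lambda)$ in $L^\infty L^2\cap L^q_{t,x}$. Also $\Box y_j$ and $\lambda^{-1}\nabla\Box y_j$ are $O(c_\lambda)$ in $L^1L^2+L^{q'}_{t,x}$. Let $X$ be a smooth vector field equal to $\nu$ on $\partial\Omega$. The Rellich multiplier $X\cdot\nabla\bar y_j$ gives
\[
\iint_{\R\times\partial\Omega}|\partial_\nu y_j|^2\lesssim\|\xi_{y_j}\|_{L^2\e}^2+\iint|\Box y_j||\nabla y_j|\lesssim c_\lambda^2.
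\]
Put $\ell=|\tau_j|\lambda$. These bounds show that $w=(Cc_\lambda)^{-1}\ell^{-1/2}y_j(t/\ell,x/\ell)$, or its conjugate, is normalized on $D=\ell\Omega$. Lemmas \ref{density} and \ref{positive}, with $\rho=r/2$, bound $\|w(t)\|_{L^2(B(x,1))}$ in $L^4_tL^r_x$. Since $w$ has spatial frequency comparable to $1$, \eqref{ker} then bounds $w$ in $L^4L^r$. Scaling back proves \eqref{dyadic}.

Finally, expand $u^4$ and order the frequencies as $\lambda_1\le\dots\le\lambda_4$. H\"older's inequality with $r=15,12,12,10$ gives
\[
\|u^4\|_{L^1L^3}\lesssim\sum_{\lambda_1\le\dots\le\lambda_4}(\lambda_1/\lambda_4)^{1/20}c_{\lambda_1}\cdots c_{\lambda_4}\lesssim\sum_\lambda c_\lambda^4.\qedhere
\]
\end{proof}

\begin{cor}\label{bubble}
If moreover $N\le M$ and $\|u\|_{L^5(I;L^{10})}\ge1$, then there are an interior point $t$ of $I$ and a point $x$ such that
\[
\int_{B(x,\dist(t,\partial I))}|u(t)|^6\ge c(M)>0.
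\]
\end{cor}
\begin{proof}
For $0<\ep<1$ let $b_\ep=\sup\{\|u_\lambda(t)\|_6:\lambda\dist(t,\partial I)\ge\ep\}$. Expand $u^5$ in $L^1L^2$ with $\lambda_1\le\dots\le\lambda_5$. Put the first, fourth and fifth factors in $L^4L^{15}$, $L^4L^{12}$ and $L^4L^{10}$.

Where $\lambda_3\dist(t,\partial I)\ge\ep$, put the second factor in $L^4L^{12}$ and the third in $L^\infty L^6$. On the rest of $I$ exchange these two norms; there the third factor is $O(\ep^{1/4}M)$ by \eqref{bern}. Summing as above, we get $1\lesssim M^4(b_\ep+\ep^{1/4}M)$. Hence $b_\ep\ge c(M)$ for some $\ep=\ep(M)$.

By \eqref{ker},
\[
\|u_\lambda(t)\|_6^3\le\|u_\lambda(t)\|\,\|u_\lambda(t)\|_\infty^2\lesssim M\sup_x\|u(t)\|_{L^6(B(x,1/\lambda))}^2.
\]
It remains to cover $B(x,1/\lambda)$ by $C\ep^{-3}$ balls of radius $\ep/\lambda$.
\end{proof}

\section{Well-posedness}
From now on \eqref{h}--\eqref{f4} are in force, the last one only if $p=5$. We write $v=u_t$.

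\begin{Def}
A strong solution of \eqref{eq} on $[0,T]$ is a function with $\xi_u\in L^\infty(0,T;\e_1)$ that solves the equation in $L^2$ for almost every $t$. In case (I), a Shatah--Struwe solution is a distributional solution with $\xi_u\in L^\infty(0,T;\e)$, $u_t\in L^{m+1}_{t,x}$ and $u\in L^4(0,T;L^{12})$.
\end{Def}

For both kinds of solution, \eqref{linen} shows that $E=\frac12\|\xi_u\|_\e^2+\int F(u)-(g,u)$ satisfies $E'=-\int h(v)v$. Hence
\begin{equation}\label{energy}
\sup_t\|\xi_u(t)\|_\e^2+\int_0^T\!\!\int_\Omega h(v)v\le C(1+|E(0)|),
\end{equation}
with $C$ independent of $T$. For strong solutions we also use
\[
\Theta=\tfrac14\|v_t\|^2+\tfrac14\|v_t+h(v)\|^2+\tfrac12\|\nabla v\|^2.
\]
Since $v_t+h(v)=g-Au-f(u)$, this is a continuous function of $\xi_u\in\e_1$. From $(Au,f(u))\ge-K\|\nabla u\|^2$ we get
\begin{equation}\label{coer}
\|Au\|^2+\|u\|_{2p}^{2p}+\|\nabla v\|^2+\|v\|_{2m}^{2m}\le C(1+\Theta+\|\nabla u\|^2).
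\end{equation}
Let $\Psi(s)=\int_0^s\sqrt{h'}$. Note that an $H^1_{t,x}$ bound on $\Psi(v)$ bounds $v$ in $L^{2m+2}_{t,x}$.

\begin{lemma}\label{local}
For $\xi_0\in\e_1$ there is a unique strong solution on an interval whose length depends only on $\|\xi_0\|_{\e_1}$. Every strong solution satisfies $\xi_u\in C([0,T];\e_1)$, $\Psi(v)\in H^1_{t,x}$, and
\begin{equation}\label{Theta}
\Theta'+\tfrac12\int h'(v)(v_t^2+|\nabla v|^2)=-\big(f'(u)v,\,v_t+\tfrac12h(v)\big).
\end{equation}
\end{lemma}
\begin{proof}
Strong solutions are bounded functions and $h$ is increasing, so uniqueness follows from \eqref{linen}.

For existence we follow \cite{LS}. Modify $f$ for $|s|>\|u_0\|_\infty+1$ so that $f'$ is bounded. Use Galerkin approximations in the eigenbasis of $A$, with data converging in $\e_1$. Test the equation by $Av$, and its time derivative by $v_t$. This bounds $\Psi(v)$ in $H^1_{t,x}$, and shows that
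\[
\|Au-g\|^2+\|\nabla v\|^2\quad\text{and}\quad\|v_t\|^2+\|\nabla v\|^2
\]
exceed their initial values by at most $Ct$ for $t\le1$. These bounds pass to the limit, and the equation gives $h(v)\in L^\infty L^2$. By interpolation, $\|u(t)-u_0\|_\infty\le1$ for a time controlled by $\|\xi_0\|_{\e_1}$. During that time $u$ solves \eqref{eq}.

The functions $Au$, $\nabla v$, $v_t$ and $h(v)$ are weakly continuous in $L^2$. The two inequalities above, restarted at an arbitrary time, show that they are strongly right-continuous.

We claim that, in the sense of distributions,
\begin{align}
\tfrac12\tfrac d{dt}\|\xi_v\|_\e^2+\int h'(v)v_t^2&=-(f'(u)v,v_t),\label{i1}\\
\tfrac d{dt}\big((v_t,h(v))+\tfrac12\|h(v)\|^2\big)+\int h'(v)(|\nabla v|^2-v_t^2)&=-(f'(u)v,h(v)).\label{i2}
\end{align}
For \eqref{i1}, apply \eqref{linen} to $(u(\cdot+\tau)-u)/\tau$ and let $\tau\to0$. The damping term converges in measure. By \eqref{h} it is dominated by $C\tau^{-2}|\Psi(v(\cdot+\tau))-\Psi(v)|^2$, which converges in $L^1$. For \eqref{i2}, test $\partial_t(v_t+h(v))=-Av-f'(u)v$ with the truncation of $h(v)$ at level $n$, and let $n\to\infty$ by dominated convergence.

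A right-continuous function that agrees almost everywhere with a continuous function agrees with it everywhere. So \eqref{i1} gives the continuity of $\|\xi_v\|_\e$, and hence of $\xi_v$. Then \eqref{i2} gives that of $h(v)$, and the equation gives that of $Au$. Adding half of \eqref{i2} to \eqref{i1} yields \eqref{Theta}.
\end{proof}

\begin{prop}\label{caseI}
In case (I), a strong solution with $\|\xi_u(0)\|_\e\le M$ satisfies $\|u\|_{L^4(I;L^{12})}\le C_M$ on every interval $I$ of its lifespan with $|I|\le1$.
\end{prop}
\begin{proof}
Constants may depend on $M$. Let $q=m+1$ and $H=g-h(u_t)$, so that $\Box u+f(u)=H$. By \eqref{energy}, $\|u_t\|_{L^q(I\times\Omega)}+\|H\|_{L^{q'}(I\times\Omega)}\le C$. Theorem \ref{stri} applies with $G=-f(u)$ and
\begin{equation}\label{N}
N\le C+C|I|^{1-p/5}\|u\|_{L^5(I;L^{10})}^p.
\end{equation}
Moreover, $\|u\|_{L^5L^{10}}^5\le\|u\|_{L^\infty L^6}\|u\|_{L^4L^{12}}^4$. If $p<5$, a continuity argument on short intervals finishes the proof.

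If $p=5$ and $m=5/3$, we multiply the equation by $u^3$, cf.\ \cite{TY}. This gives
\[
\iint(u^2|\nabla u|^2+u^8)\le C+C\|u\|_{L^8_{t,x}}^2\|u_t\|_{L^{8/3}_{t,x}}^2+C\|u\|_{L^8_{t,x}}^3\|H\|_{L^{8/5}_{t,x}}.
\]
So the left side is bounded, and we conclude from $\|u\|_{12}^4\lesssim\|\nabla(u^2)\|^2$.

Now let $p=5$ and $m<5/3$. We shall choose a small $\ep$, then an integer $J$, and then $T_0\le\ep$, all depending only on $M$. By \eqref{N} it suffices to rule out an interval $I=[t_-,t_+]$ with
\[
|I|\le T_0,\qquad\|u\|_{L^5(I;L^{10})}^5=J.
\]
Suppose that there is one. The constants $C,c,c_0$ below do not depend on $\ep$, $J$ or $T_0$.

\textbf{Step 1.} \emph{A gradient bound.} Extend $u$ to a function $\tilde u$ on $\R\times\Omega$, using $e^{-|t-t_\pm|\sqrt A}u(t_\pm)$ on the two sides of $I$. Then $\|\tilde u\|_{H^1_0(\R\times\Omega)}\le C$ and
\[
(\partial_t^2+\Delta)\tilde u=2\partial_t(1_Iu_t)+1_I(f(u)-H)+\psi_-\delta_{t_-}+\psi_+\delta_{t_+},\qquad\|\psi_\pm\|\le C.
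\]
In dimension four, $W^{1,8/5}$ embeds in $L^{8/3}$ and has $L^2$ traces on time slices. Since $q'\ge8/5$, all terms on the right except $1_If(u)$ are bounded in $W^{-1,q}$.

For the remaining term let $1/r=1/q+1/4$, so that $r<8/5$. Since $\iint_{I\times\Omega}u^8\le CJ$,
\[
\|1_If(u)\|_{W^{-1,q}}\lesssim\|f(u)\|_{L^r(I\times\Omega)}\le CT_0^{1/r-5/8}J^{5/8}\le1
\]
once $T_0$ is small in terms of $J$. The $W^{1,q}$ estimate for the Dirichlet Laplacian in the smooth cylinder gives $\|\nabla u\|_{L^q(I\times\Omega)}\le C$. In the Rellich identity the term $f(u)X\cdot\nabla u=X\cdot\nabla F(u)$ is controlled by the energy. Therefore
\begin{equation}\label{mass}
\iint_{I\times\Omega}|H||\nabla_{t,x}u|+\iint_{I\times\partial\Omega}|\partial_\nu u|^2\le C.
\end{equation}

\textbf{Step 2.} \emph{Choice of a point and a scale.} Split $I$ into $J=2\cdot4^k$ intervals on which the $L^5L^{10}$ norm equals $1$. Corollary \ref{bubble} gives a point $(t_j,x_j)$ in each of them.

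Let $S_0$ be the set of these times. Cover $S_n$ by four intervals of length $\frac14\operatorname{diam}S_n$, and let $S_{n+1}$ be the most populated part. Pick $t_*\in S_k$. Each $S_n$ with $n\le k$ has positive diameter, and contains a point whose distance from $t_*$ lies between $\frac12\operatorname{diam}S_n$ and $\operatorname{diam}S_n$. This point and $t_*$ belong to different intervals. After relabelling, we thus have $(t_n,x_n)$, $1\le n\le k$, with
\[
d_n:=|t_n-t_*|>0,\qquad d_{n+1}\le d_n/2,\qquad\int_{B(x_n,d_n)}u(t_n)^6\ge c_0.
\]

On $\Omega$ put $e=\frac12|\nabla_{t,x}u|^2+F(u)+C_0$, where $F(s)+C_0\ge c(1+s^6)$. Then $\partial_te-\dv(u_t\nabla u)=Hu_t$ and $|u_t\nabla u|\le e$. By \eqref{mass}, the measure
\[
\mathfrak m=e(t_*)\,dx\,\delta_{t_*}+|H||\nabla_{t,x}u|\,dx\,dt+|\partial_\nu u|^2\,dS\,dt
\]
on $I\times\overline\Omega$ has mass at most $C$. The energy inequality in a cone gives $\mathfrak m(I\times B(x_n,2d_n))\ge c$ for every $n$. So some point $x_*$ lies in at least $ck$ of the balls $B(x_n,2d_n)$. We keep only these indices and move $(t_*,x_*)$ to the origin.

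Add the density $|H||u|/|x|$ to $\mathfrak m$. The mass stays bounded, by Step 1 and Hardy's inequality in $L^q$, $q<3$. The shells $\{\ep d_n\le\max(|t|,|x|)\le6d_n\}$ overlap at most $C\log(1/\ep)$ times. If $k$ is large in terms of $\ep$, one of them has measure at most $\ep$. Let $d\le\ep$ be its scale.

What follows uses only the equation $\Box u+f(u)=H$ and the bounds on $\mathfrak m$. We may therefore reverse time if necessary and assume $t_n=d$. Then
\begin{equation}\label{small}
\begin{gathered}
\int_{|x|\le3d}u(d)^6\ge c_0,\qquad\int_{\max(|t|,|x|)\le6d}(|t|+|x|)\,d\mathfrak m\le C\ep d,\\
\int_{t+\ep d\le|x|\le5d}e(t)\le\ep\qquad(0\le t\le d).
\end{gathered}
\end{equation}
The last bound is again the local energy inequality. It also gives $\int_{3d\le|x|\le4d}u(t)^2\le Cd^2\ep^{1/3}$.

\textbf{Step 3.} \emph{The scaling identity.} Let $Y=\nabla u+xu/|x|^2$. By Hardy's inequality $\|Y\|\le C$. Put $\Gamma=tu_t+x\cdot Y$ and
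\[
P=t\big(\tfrac12|\nabla_{t,x}u|^2+F(u)\big)+u_t\,x\cdot Y,\qquad\mathbf q=\Gamma\nabla u+x\big(\tfrac12u_t^2-\tfrac12|\nabla u|^2-F(u)\big).
\]
Then
\[
\partial_tP-\dv\mathbf q+f(u)u-4F(u)=H\Gamma,
\]
and $\mathbf q\cdot\nu=\frac12(x\cdot\nu)|\partial_\nu u|^2$ on $\partial\Omega$. Take a cutoff $0\le\chi(x)\le1$ equal to $1$ for $|x|\le3d$ and to $0$ for $|x|\ge4d$, with $|\nabla\chi|\le C/d$. Multiply the identity by $\chi$ and integrate over $(0,d)\times\Omega$.

By \eqref{small}, the boundary term and the term $H\Gamma$ are $O(\ep d)$, and the term $\nabla\chi\cdot\mathbf q$ is $O(\ep^{1/3}d)$. Splitting at $|x|=\ep d$ gives $\int\chi|P(0)|\le C\ep^{1/2}d$. With \eqref{f4} we obtain
\[
\int\chi P(d)\le C\ep^{1/3}d+Cd^4.
\]
On the other hand, $|Y|^2=|\nabla u|^2+\dv(xu^2/|x|^2)$. Splitting at $|x|=(1+\ep)d$, we find at time $d$ that
\[
\Big|\int\chi u_t\,x\cdot Y\Big|\le\frac d2\int\chi(u_t^2+|Y|^2)+C\ep^{1/2}d\le\frac d2\int\chi|\nabla_{t,x}u|^2+C\ep^{1/3}d.
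\]
Thus $\int\chi F(u(d))\le C\ep^{1/3}$, and so $c_0\le C\ep^{1/3}$. This is false for small $\ep$.
\end{proof}

\begin{prop}\label{caseII}
In case (II), a strong solution with $\|\xi_u(0)\|_{\e_1}\le M$ satisfies $\|\xi_u(t)\|_{\e_1}\le C_M$ throughout its lifespan.
\end{prop}
\begin{proof}
Since $p>3$ and $(2-m)(p+1)<2$, we can choose $\beta$ with
\[
\max\{1,(2-m)(p-1)\}<\beta<\frac{2(p-1)}{p+1}.
\]
The upper bound and $m>2p/(p+1)$ imply
\begin{equation}\label{young}
\frac2{p-1}+\frac{2\beta-2}\beta<1,\qquad\frac1{2p}+\frac{m+\beta}{2m}<1.
\end{equation}
Fix $T$. Let $\mathcal Y$ be the supremum over $[0,T]$ of the left side of \eqref{coer}, and put
\[
\mathcal X=\int_0^T\!\!\int\big(h'(v)v_t^2+|u|^{p-1}h(v)v\big),\qquad\mathcal Z=\int_0^T\!\!\int|v|^{m+1+\beta}.
\]
These are finite by Lemma \ref{local}, since $\beta<2$. Constants below depend on $M$ but not on $T$. We rewrite \eqref{Theta} as
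\[
\frac d{dt}\Big(2\Theta+\int f'(u)v^2\Big)+\int h'(v)|\nabla_{t,x}v|^2+\int f'(u)h(v)v=\int f''(u)v^3.
\]
We have $|v|^3\le Ch(v)v\,(1+|v|)^{(2-m)_+}$. Hence, by Young's inequality,
\[
|f''(u)v^3|\le\ep|u|^{p-1}h(v)v+C_\ep\big(h(v)v+|v|^{m+1+\beta}\big).
\]
Together with \eqref{f}, \eqref{energy} and \eqref{coer}, this gives $\mathcal X+\mathcal Y\le C+C\mathcal Z$.

To estimate $\mathcal Z$ we integrate the identity
\[
|v|^{m+1+\beta}=\partial_t\big(u|v|^{m+\beta-1}v\big)-(m+\beta)u|v|^{m+\beta-1}v_t.
\]
By \eqref{young}, for every $\ep>0$,
\begin{align*}
|u||v|^{m+\beta}&\le\ep(|u|^{2p}+|v|^{2m})+C_\ep,\\
|u||v|^{m+\beta-1}|v_t|&\le\ep|v|^{m-1}v_t^2+C_\ep|v|^{m+1}u^2|v|^{2\beta-2}\\
&\le\ep|v|^{m-1}v_t^2+|v|^{m+1}\big(\ep|u|^{p-1}+\ep|v|^\beta+C_\ep'\big).
\end{align*}
Using \eqref{energy} again, we get $\mathcal Z\le C\ep(\mathcal X+\mathcal Y+\mathcal Z)+C_\ep$. For small $\ep$ the two inequalities bound $\mathcal Y$.
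\end{proof}

We call a set of initial data \emph{admissible} if it is bounded in $\e$ in case (I), or bounded in $\e_1$ in case (II).

\begin{thm}\label{well}
In cases (I) and (II), every $\xi_0\in\e_1$ gives a unique global strong solution. In case (I), every $\xi_0\in\e$ gives a unique global Shatah--Struwe solution, and
\begin{equation}\label{es}
\sup_{t\ge0}\|u\|_{L^4(t,t+1;L^{12})}\le C(\|\xi_0\|_\e).
\end{equation}
The difference $z$ of two solutions with data in an admissible set $B$ satisfies
\begin{equation}\label{lip}
\|\xi_z(t)\|_\e\le e^{C_B(1+t)}\|\xi_z(0)\|_\e.
\end{equation}
\end{thm}
\begin{proof}
Case (II) follows from Lemma \ref{local} and Proposition \ref{caseII}. There the solutions are uniformly bounded functions, so \eqref{linen} gives \eqref{lip}.

In case (I), \eqref{linen} and the monotonicity of $h$ give, for two Shatah--Struwe solutions,
\[
\tfrac d{dt}\|\xi_z\|_\e^2\le C\big(1+\|u^1\|_{12}^4+\|u^2\|_{12}^4\big)\|\xi_z\|_\e^2.
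\]
This proves uniqueness. With Proposition \ref{caseI} it proves \eqref{lip} for strong solutions. Apply \eqref{lip} to $u(\cdot+\tau)-u$, divide by $\tau$, and let $\tau\to0$. This bounds $\|\xi_v\|_\e$ on bounded time intervals. Since $m\le3$, it also bounds $\Theta$. By \eqref{coer} and Lemma \ref{local}, strong solutions are global.

Now approximate $\xi_0\in\e$ by data in $\e_1$. By \eqref{lip} the solutions converge in $C([0,T];\e)$. The bounds \eqref{energy} and \eqref{es} pass to the limit. Together with convergence almost everywhere, they identify the limits of $h(u_t)$ and $f(u)$.
\end{proof}

We write $S(t)\xi_0=\xi_u(t)$. The energy $E$ is a strict Lyapunov function.

We shall need one elliptic fact. If $u\in H^1_0\cap L^{p+1}$ and $Au+f(u)\in L^2$, then testing with truncations of $f(u)+Ku$ gives
\begin{equation}\label{ell}
\|u\|_{H^2}\le C\big(\|Au+f(u)\|+\|u\|\big).
\end{equation}
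Since $f(s)s\ge-C$, the equilibria are bounded in $H^1_0$. By \eqref{ell} they are bounded in $H^2$, and hence in $L^\infty$.

\section{Quasi stability}
We first show that a solution which dissipates little energy is close to an equilibrium in the Strichartz norm.

\begin{lemma}\label{quiet}
Assume case (I). For all $M,\ep>0$ there is $\eta>0$ with the following property. If $\|\xi_u(0)\|_\e\le M$ and $\int_0^1\int h(u_t)u_t\le\eta$, then $\|u-\bar u\|_{L^4(0,1;L^{12})}\le\ep$ for some equilibrium $\bar u$.
\end{lemma}
\begin{proof}
Let $u^n$ be such solutions whose dissipation tends to $0$, and let $q=m+1$. Then $u^n_t\to0$ in $L^q_{t,x}$ and $h(u^n_t)\to0$ in $L^{q'}_{t,x}$. A subsequence converges in $C([0,1];L^2)$ to an equilibrium $\bar u$. The difference $y^n=u^n-\bar u$ solves
\[
\Box y^n=-\big(f(u^n)-f(\bar u)\big)-h(u^n_t).
\]
Test by $\phi(t)y^n$ with $0\le\phi\in C_c^\infty(0,1)$, and use $f'\ge-K$. We get $\int\phi\|\nabla y^n\|^2dt\to0$. Hence $\xi_{y^n}(s_n)\to0$ in $\e$ for some $s_n\in(0,1)$.

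By \eqref{linen},
\[
\big|\tfrac d{dt}\|\xi_{y^n}\|_\e^2\big|\le C(1+\|u^n\|_{12}^4)\|\xi_{y^n}\|_\e^2+2\int h(u^n_t)u^n_t.
\]
So \eqref{es} and Gronwall's inequality give $\xi_{y^n}\to0$ in $C([0,1];\e)$. It follows that $f(u^n)-f(\bar u)\to0$ in $L^1L^2$. Theorem \ref{stri} now shows that $y^n\to0$ in $L^4L^{12}$.
\end{proof}

\begin{thm}\label{quasi}
In cases (I) and (II), let $B$ be admissible. There are $C_B,\kappa_B>0$ such that the difference $z=u^1-u^2$ of two solutions with data in $B$ satisfies
\begin{equation}\label{Q}
\|\xi_z(t)\|_\e^2\le C_Be^{-\kappa_Bt}\|\xi_z(0)\|_\e^2+C_B\sup_{0\le s\le t}\|z(s)\|^2,\qquad t\ge0.
\end{equation}
\end{thm}
\begin{proof}
We claim that for every $\ep>0$ there is a function $l\ge0$ with
\begin{equation}\label{l}
\|f(u^1)-f(u^2)\|\le l(t)\|\nabla z\|+C_B\|z\|,\qquad\int_s^tl\le\ep(t-s)+C_{B,\ep}.
\end{equation}
In case (II) take $l=0$. In case (I), work on each interval $[n,n+1]$, and put $l=C\sum_i\|u^i-\bar u^i\|_{12}^4$. Here $\bar u^i$ is the equilibrium from Lemma \ref{quiet} if the dissipation of $u^i$ on that interval is at most $\eta$, and $\bar u^i=0$ otherwise. The first inequality holds because the equilibria are uniformly bounded. By \eqref{energy} there are at most $C_B/\eta$ exceptional intervals, and on these we use \eqref{es}. For small $\eta$ this proves \eqref{l}.

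Write $h(u^1_t)-h(u^2_t)=az_t$, where $\gamma\le a\le C(1+|u^1_t|+|u^2_t|)^{m-1}$. In both cases $\|a(t)\|_{3/2}\le C_B$. Thus
\[
\alpha|(az_t,z)|\le\tfrac12\int az_t^2+C_B\alpha^2\|\nabla z\|^2.
\]
Multiply the equation for $z$ by $z_t+\alpha z$, with $\alpha=\alpha(B)>0$ small. The function $\mathcal H=\frac12\|\xi_z\|_\e^2+\alpha(z,z_t)$ is equivalent to $\|\xi_z\|_\e^2$, and
\[
\mathcal H'+\tfrac\alpha2\mathcal H\le Cl(t)\mathcal H+C_B\|z\|^2.
\]
Take $\ep$ with $C\ep\le\alpha/4$ and apply Gronwall's inequality.
\end{proof}

\begin{cor}\label{orbits}
In cases (I) and (II), bounded subsets of $\e_1$ have orbits bounded in $\e_1$.
\end{cor}
\begin{proof}
Case (II) is Proposition \ref{caseII}. In case (I), apply \eqref{Q} to $u(\cdot+\tau)-u$, divide by $\tau^2$, and let $\tau\to0$. With \eqref{energy} this gives $\|\xi_v(t)\|_\e^2\le C_B(\|\xi_v(0)\|_\e^2+1)$. Now use $m\le3$ and \eqref{coer}.
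\end{proof}

\section{Global attractor}
Monotonicity of the damping gives no estimate for differences in $\e_1$. We obtain strong convergence from the identity \eqref{Theta} instead.

\begin{lemma}\label{ball}
Let $u^n$ be strong solutions on $[a,b]$. Suppose that $\xi_{u^n}$ is bounded in $L^\infty(a,b;\e_1)$ and converges to $\xi_u$ in $C([a,b];\e)$. Then $u$ is a strong solution, and
\[
\limsup_n\big(\Theta_n(b)-\Theta(b)\big)\le e^{-\gamma(b-a)}\limsup_n\big(\Theta_n(a)-\Theta(a)\big).
\]
If the left side is non-positive, then $\xi_{u^n}(b)\to\xi_u(b)$ in $\e_1$.
\end{lemma}
\begin{proof}
By \eqref{Theta}, $\Psi(v^n)$ is bounded in $H^1_{t,x}$, so $v^n$ is bounded in $L^{2m+2}_{t,x}$. Hence $h(v^n)\to h(v)$ in $L^2_{t,x}$. Also $u^n\to u$ uniformly, and $v^n_t\rightharpoonup v_t$ in $L^2_{t,x}$. So $u$ is a strong solution, and it satisfies \eqref{Theta} with equality.

Write \eqref{Theta} as
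\[
\Theta'+\gamma\Theta+\tfrac12\int(h'(v)-\gamma)|\nabla_{t,x}v|^2=\tfrac\gamma2(v_t,h(v))+\tfrac\gamma4\|h(v)\|^2-\big(f'(u)v,v_t+\tfrac12h(v)\big).
\]
Multiply by $e^{\gamma(t-b)}$ and integrate over $[a,b]$. The right side converges as $n\to\infty$. The integrand on the left is $|\nabla_{t,x}\int_0^v\sqrt{h'-\gamma}\,|^2$, so that term is weakly lower semicontinuous. This proves the inequality.

At time $b$, each of the functions $v^n_t$, $v^n_t+h(v^n)$ and $\nabla v^n$ converges weakly in $L^2$. If $\limsup\Theta_n(b)\le\Theta(b)$, they all converge strongly. Then so do $Au^n$ and $h(v^n)$. By \eqref{h}, the latter gives $v^n\to v$ in $L^{2m}$.
\end{proof}

\begin{thm}\label{main}
Assume \eqref{h} and \eqref{f}, and also \eqref{f4} if $p=5$. Suppose that
\[
p\le5\qquad\text{or}\qquad m>\frac{2p}{p+1}.
\]
Then \eqref{eq} generates a continuous semigroup on $\e_1$ which has a global attractor $\mathcal A$ in $\e_1$. The fractal dimension of $\mathcal A$ in $\e$ is finite.

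If $p\le5$ and $m\le5/3$, then $\mathcal A$ is also the global attractor of the Shatah--Struwe semigroup on $\e$.
\end{thm}
\begin{proof}
If $p\le5$ and $m>5/3$, then $m>2p/(p+1)$. So we are always in case (I) or (II).

Trajectories are continuous in $\e_1$ by Lemma \ref{local}. The continuity of $S(t)$ on $\e_1$ follows from \eqref{lip}, Corollary \ref{orbits} and Lemma \ref{ball} with $a=0$.

Let $\xi_n$ be bounded in $\e_1$, and let $t_n\to\infty$. The functions $S(t_n+\cdot)\xi_n$ are bounded in $\e_1$ and uniformly Lipschitz in $\e$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}(\R;\e)$. Lemma \ref{ball} with $b=0$ and $a\to-\infty$ shows that $S(t_n)\xi_n$ converges in $\e_1$ along this subsequence. Lemma \ref{grad} now gives $\mathcal A$.

Let $B$ be admissible and positively invariant, and let $T$ be large. By \eqref{lip} and \eqref{Q}, Lemma \ref{qs} applies with
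\[
V=S(T),\quad Z=C([0,T];H^1_0)\cap C^1([0,T];L^2),\quad\mathcal K\xi_0=u|_{[0,T]},\quad n_Z=C\|\cdot\|_{C([0,T];L^2)}.
\]
Taking $B=\mathcal A$ shows that its dimension in $\e$ is finite.

In case (I) we may take for $B$ the orbit of any bounded subset of $\e$. The coverings of Lemma \ref{qs} then give the precompactness required in Lemma \ref{grad}. So there is a global attractor $\mathcal A_0$ in $\e$.

Let $u$ be a complete trajectory in $\mathcal A_0$. Apply \eqref{Q} to $u(\cdot+\tau)-u$, and send the initial time to $-\infty$. We get $\|\xi_u(t+\tau)-\xi_u(t)\|_\e\le C\tau$. Thus $v_t$, $\nabla v$ and $h(v)$ are bounded in $L^2$. By \eqref{ell}, $\mathcal A_0$ is bounded in $\e_1$. Each of $\mathcal A_0$ and $\mathcal A$ is therefore a bounded invariant set in the phase space of the other, and so $\mathcal A_0=\mathcal A$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ball} J.~M. Ball, Global attractors for damped semilinear wave equations, Discrete Contin. Dyn. Syst. 10 (2004).
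\bibitem{BSS} M. Blair, H. Smith, C. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{BL} L. Bociu, I. Lasiecka, Uniqueness of weak solutions for the semilinear wave equations with supercritical boundary/interior sources and damping, Discrete Contin. Dyn. Syst. 22 (2008).
\bibitem{Bou} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. 12 (1999).
\bibitem{BLP} N. Burq, G. Lebeau, F. Planchon, Global existence for energy critical waves in 3-D domains, J. Amer. Math. Soc. 21 (2008).
\bibitem{CL} I. Chueshov, I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, Mem. Amer. Math. Soc. 195 (2008).
\bibitem{Fei} E. Feireisl, Global attractors for semilinear damped wave equations with supercritical exponent, J. Differential Equations 116 (1995).
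\bibitem{Hale} J.~K. Hale, Asymptotic Behavior of Dissipative Systems, Amer. Math. Soc., 1988.
\bibitem{KSZ} V. Kalantarov, A. Savostianov, S. Zelik, Attractors for damped quintic wave equations in bounded domains, Ann. Henri Poincar\'e 17 (2016).
\bibitem{LN} I. Lasiecka, V. Narciso, Stabilizing energy-critical wave equation to a finite dimensional attractor via nonlinear damping, arXiv:2510.18042.
\bibitem{LS} J.-L. Lions, W. Strauss, Some non-linear evolution equations, Bull. Soc. Math. France 93 (1965).
\bibitem{LMHZ} C. Liu, F. Meng, X. Han, C. Zhang, Well-posedness and global attractor for wave equation with nonlinear damping and super-cubic nonlinearity, arXiv preprint (2023).
\bibitem{Nak} K. Nakanishi, Scattering theory for the nonlinear Klein--Gordon equation with Sobolev critical power, Int. Math. Res. Not. (1999).
\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
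\bibitem{Rau} G. Raugel, Global attractors in partial differential equations, in: Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002.
\bibitem{SS} J. Shatah, M. Struwe, Regularity results for nonlinear wave equations, Ann. of Math. 138 (1993).
\bibitem{SYZ} C. Sun, M. Yang, C. Zhong, Global attractors for the wave equation with nonlinear damping, J. Differential Equations 227 (2006).
\bibitem{SCN} Y. Sun, M.~M. Cavalcanti, V. Narciso, Attractors and singular limits for a quintic wave equation with nonlocal Kelvin--Voigt damping, arXiv:2608.18266.
\bibitem{Tao} T. Tao, Spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions, Dyn. Partial Differ. Equ. 3 (2006).
\bibitem{TY} G. Todorova, B. Yordanov, On the regularizing effect of nonlinear damping in hyperbolic equations, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{WZ} S. Wang, Y. Zhou, Physical space approach to wave equation bilinear estimates revisit, arXiv:2303.13081.
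\bibitem{YTZ} S. Yan, Z. Tang, C. Zhong, Strong attractors for weakly damped quintic wave equation in bounded domains, arXiv preprint (2022).
\end{thebibliography}
\end{document}
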